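\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\setlist{itemsep=3pt,topsep=5pt}
\newcommand{\I}{\mathcal I}

\title{Exchange rights and vacancy chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When an incumbent moves into a vacancy, her old position may be withdrawn
or offered by priority in the same round. Ekici and Yenmez determined
which policies admit a strategy-proof, individually rational rule
protecting exchange rights and priorities when all such positions are
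withdrawn. They left the case of reuse open. We settle it for arbitrary
exchange permissions, eligibility, and priorities, and for any mixture of
withdrawn and reused positions. A rule exists exactly when the policy has
no conflict cycle, a preference-free obstruction that reduces to theirs
under withdrawal. Without such a cycle, a polynomial-time rule selects
from the core and is weakly group strategy-proof. It is the only
strategy-proof core selector, although an applicant-optimal core
allocation need not exist. With such a cycle, neither lotteries nor
restricting protection to first choices helps. Recognizing the
implementable policies is coNP-complete, under withdrawal as well as
under reuse.
\end{abstract}
\maketitle

\section{Introduction}

A transfer round for teachers or tenants moves people in two ways.
Incumbents trade the positions they occupy, and vacancies go to eligible
applicants by priority. An incumbent who wins a vacancy leaves a position
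behind. If the institution offers that position at once, one vacancy can
start a chain of moves. \citet{EY} report this practice, which they call
\emph{reuse}, in teacher transfers in Mexico and Spain.

Their main theorem concerns the opposite practice, \emph{withdrawal}, in
which the position is left unassigned. It says that a strategy-proof,
individually rational rule can protect both exchange rights and
priorities if and only if the policy has no conflict cycle. For reuse,
they solve the benchmark with unrestricted exchanges, full eligibility,
and one common priority order, and they pose the general case as an open
problem. This paper solves that problem. We let the institution decide
position by position whether to withdraw or reuse, so both practices are
special cases.

Reuse can remove a conflict. Suppose that Ann and Bob may exchange and
that Ann outranks Bob at a vacancy $v$. Ann would like Bob's position,
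with $v$ as her second choice. Bob would like $v$, with Ann's position as
his second choice. Under withdrawal, no allocation honors all their
claims. Under reuse, Bob takes $v$ and Ann takes his position. The
difficulty returns if a newcomer, Carol, wants Bob's position and
outranks Ann there. Ann can then obtain that position only by exchange.

Reuse can also create a conflict. Keep Carol, but let Ann be eligible
only for a second vacancy $w$. Let another newcomer, David, rank Ann's
position first and $v$ second, and let him outrank Bob at $v$. If Ann
falls back on $w$, then David takes her position, Bob takes $v$, and Carol
takes Bob's position. If Ann declares $w$ unacceptable, David must turn
to $v$. He displaces Bob, who then exchanges with Ann. Ann gains by hiding
a vacancy for which nobody else is eligible. Without $w$, the same policy
is implementable. Thus a conflict under reuse depends on which positions
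can be released at the same time.

We record this information in an allocation that consists of vacancy
chains alone. Each such allocation defines a directed graph on the
applicants, in which a link says that the fate of one applicant can
decide the fate of another. A \emph{conflict cycle} is a cycle of this
graph through one applicant who moves and one who does not. Preferences
play no part in the definition.

A policy admits a strategy-proof, individually rational rule protecting
exchange rights and priorities exactly when it has no conflict cycle
(Theorem~\ref{thm:main}). The impossibility holds even if only first
choices are protected and even if the rule may randomize. For every
other policy, we construct a rule that selects a core allocation and that
no coalition can manipulate to the strict benefit of all its members.
This rule is the unique strategy-proof core selector
(Theorem~\ref{thm:unique}). Finally, deciding whether a policy is
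implementable is coNP-complete (Theorem~\ref{thm:hard}). Ekici and Yenmez
note that they have no polynomial-time test for their condition. Unless
$\mathrm P=\mathrm{NP}$, there is none.

\subsection{Related literature}

The model, the axioms, and the notion of reuse come from \citet{EY}, who
build on their treatment of pair rationality in housing markets
\citep{EYmin}. Our algorithm extends their propose-and-trade rule, and we
borrow their device of finalizing assignments in groups that depend on no
outside applicant. Their proof of strategy-proofness rests on an
applicant-optimal core allocation, which may fail to exist under reuse
(Example~\ref{ex:core}). Their impossibility proof enumerates the
pairings of a cycle, whereas reuse also permits chains. We therefore
prove both directions by different arguments.

Two familiar rules reassign released positions. The rule of
\citet{AS1999} extends top trading cycles \citep{SS1974}, but it can
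violate priorities. Deferred acceptance (DA) \citep{GS1962}, with each
owner ranked first at her own position, respects priorities
\citep{Pereyra2013,CS2024}, but it can deny two incumbents an exchange
that both want. Our incentive proof compares the new rule with this
version of DA and uses the theorem of \citet{DF1981}. Its reduction to
reports with one acceptable object goes back to \citet{HM2005}; see also
\citet{Papai2026}. The idea that a rejected applicant can set off a chain
that harms someone else underlies the acyclicity condition of
\citet{Ergin2002}.

Our uniqueness proof uses the minimal-disagreement method of
\citet{Sethuraman2016}, as adapted by \citet{EY}, and the local unanimity
axiom of \citet{HZ2025}. The hardness proof adapts known reductions for
paths avoiding forbidden pairs \citep{GMO1976,KP2009,Kovac2011}.

\section{Model}

There are finite, disjoint sets $\I$ of incumbents, $\mathcal N$ of
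newcomers, and $\mathcal V$ of vacancies. Incumbents and newcomers are
\emph{applicants}. Each incumbent owns one position, which bears her name.
Positions and vacancies are \emph{objects}.

\subsection{Policies and preferences}

A \emph{policy} has four parts.
\begin{itemize}
\item A simple graph on $\I$, the \emph{exchange graph}. Adjacent
incumbents are \emph{compatible}.
\item A set $W\subseteq\I$ of positions that are withdrawn upon release.
\item For each object, a set of \emph{eligible} applicants. For a vacancy
this set is arbitrary. For a position $j$ it consists of the incumbents
compatible with $j$ and, if $j\notin W$, any set of newcomers.
\item For each object $x\notin W$, a strict priority order $\succ_x$ on
its eligible applicants. If $a\succ_x b$, then $a$ \emph{outranks} $b$ at
$x$.
\end{itemize}
The withdrawal model of \citet{EY} is the case $W=\I$. The reuse model of
their Appendix~S.5 is the case $W=\varnothing$.

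The \emph{outside option} $o_a$ of applicant $a$ is her own position if
she is an incumbent and being unmatched otherwise. She may have any
strict preference $P_a$ over $o_a$ and the objects for which she is
eligible. She \emph{lists} the objects that she ranks above $o_a$.

\subsection{Allocations and chains}

An \emph{allocation} $\mu$ gives each applicant $a$ her outside option or
an object for which she is eligible, denoted $\mu_a$. No object is given
twice. Suppose that $a$ receives an object. Start from $\mu_a$ and,
whenever the current object is a position, pass to its owner's
assignment. The sequence either reaches $a$'s own position or ends at a
vacancy. In the second case $a$ is a \emph{mover}, and the objects in the
sequence form her \emph{chain}. All other applicants are
\emph{nonmovers}. A nonmover has her outside option or belongs to an
exchange cycle.

The position of a mover is released. We require released positions in
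$W$ to remain unassigned. The \emph{open} objects under $\mu$ are the
vacancies and the released positions outside $W$. Thus the movers are
exactly the recipients of open objects.

\subsection{Individual and bilateral protections}

An allocation is \emph{individually rational} (IR) if every applicant
weakly prefers her assignment to her outside option.

\begin{definition}[Pair rationality]
An allocation is \textbf{exchange-pair rational} if there are no two
compatible incumbents who each weakly prefer the other's position to
their assignments, one of them strictly. It \textbf{respects priorities}
if every open object that an eligible applicant prefers to her assignment
goes to someone who outranks her there. It satisfies \textbf{pair
rationality} (PR) if it has both properties.
\end{definition}

\begin{definition}[First-choice pair rationality]
An allocation satisfies \textbf{first-choice PR} if it has the following
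two properties.
\begin{enumerate}[label=(\alph*)]
\item \emph{First-choice exchange-pair rationality.} If incumbent $i$
ranks $j$'s position first and $j$ weakly prefers $i$'s position to her
assignment, then $i$ receives $j$'s position.
\item \emph{First-choice priority respect.} If an applicant ranks an open
object first, it goes to her or to someone who outranks her there.
\end{enumerate}
\end{definition}

A cyclic sequence of two or more incumbents, each compatible with the
next, \emph{blocks} an allocation if all its members weakly prefer the
next member's position to their assignments and one does so strictly.
The \emph{core} is the set of IR allocations that respect priorities and
are not blocked. Core allocations satisfy PR, and PR implies first-choice
PR.

A \emph{rule} maps preference profiles to allocations. It has one of the
properties above if all its outcomes do. It is \emph{strategy-proof} (SP)
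if no applicant ever gains by misreporting. It is \emph{weakly group
strategy-proof} if no nonempty set of applicants can ever misreport so
that all its members strictly gain. A policy is \emph{implementable} if
some rule is SP, IR, and PR.

\section{Conflict cycles and implementation}

\subsection{Conflict cycles}

A \emph{chain allocation} is an allocation in which every nonmover has
her outside option. Fix a chain allocation $\alpha$. An applicant
\emph{can enter} an object if the object is open, she is eligible for it,
and it is either unassigned or assigned to someone she outranks.

A \emph{release path} from an incumbent $k$ is a sequence
$l_0,\dots,l_p,x$ with $l_0=k$ and $p\ge0$. Here $l_0,\dots,l_p$ are
distinct nonmoving incumbents outside $W$, consecutive ones are
compatible, and $l_p$ can enter $x$. Moving everyone one step along the
path would release $k$'s position.

The \emph{dependency graph} $D(\alpha)$ has the applicants as vertices
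and four kinds of links.
\begin{itemize}
\item A \emph{priority link} $a\to b$ if $b$ is a mover and $a$ outranks
her at $\alpha_b$.
\item An \emph{ownership link} $j\to b$ if $b$ is a mover and $\alpha_b$
is $j$'s position.
\item An \emph{exchange link} $j\to i$ if $i$ is a nonmover who is
compatible with $j$ and cannot enter $j$'s position.
\item A \emph{newcomer link} $k\to b$ if $b$ is an unmatched newcomer
eligible for $k$'s position and there is a release path from $k$.
\end{itemize}
Along the first two kinds of link, one applicant can displace another.
Along the last two, she can supply another with a position, either by
exchanging it or by releasing it.

\begin{definition}[Conflict cycle]
A \textbf{conflict cycle} is a directed cycle in $D(\alpha)$, for some
chain allocation $\alpha$, that contains both a mover and a nonmover. A
policy with no conflict cycle is \textbf{conflict-free}.
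\end{definition}

Only exchange links lead from movers to nonmovers. Every conflict cycle
therefore contains two compatible incumbents, exactly one of whom moves.

\begin{example}\label{ex:david}
Return to the four applicants of the introduction, with $W=\varnothing$.
Ann and Bob are compatible. Carol is eligible only for Bob's position,
where she outranks Ann. David is eligible for Ann's position and for $v$,
where he outranks Bob. Ann is eligible for $w$ but not for $v$. Let
$\alpha$ give $v$ to Bob and Bob's position to Carol. Since Ann can enter
$w$, the graph $D(\alpha)$ contains the conflict cycle
\[
\text{Bob}\to\text{Ann}\to\text{David}\to\text{Bob}.
\]
Now delete $w$. Ann can move only if Bob does, so a conflict cycle would
have to use the exchange link from Bob, a mover, to Ann, a nonmover. When
that link is present, Ann can enter no object, and no link leaves her.
The policy is conflict-free.
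\end{example}

\begin{theorem}[Existence]\label{thm:main}
For every policy, with any set $W$ of withdrawn positions, the following
are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The policy is conflict-free.
\item Some rule is SP, IR, and PR.
\item Some rule is SP, IR, and first-choice PR.
\item Some weakly group strategy-proof rule selects from the core at every
profile.
\end{enumerate}
\end{theorem}

For $W=\I$, we recover Theorem~1 of \citet{EY}, with group incentives
added. Indeed, every mover then holds a vacancy, and there are only
priority and exchange links. Insert each mover's vacancy just before her
on a conflict cycle and reverse the direction. The result is a cycle with
a vacancy and an exchange edge on which every vacancy ranks its successor
above its predecessor. This is their definition of a conflict cycle.
Conversely, given such a cycle, let $\alpha$ assign each of its vacancies
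to its predecessor.

To see why a conflict cycle is fatal, cut it at a link from a mover $j$
to a nonmover $i$. Let $i$ rank $j$'s position first. She can obtain it
only by exchange, and $j$ will exchange only after losing her object under
$\alpha$. We arrange preferences along the cycle so that $j$'s loss
depends on whether $i$ lists a second choice. Then $i$'s access to her
first choice depends on the rest of her report, contrary to SP. The work
lies in showing that the chains needed along the way do not interfere
with one another. Appendix~\ref{app:necessity} gives the proof.

\begin{remark}[Lotteries]\label{rem:lottery}
Randomization does not enlarge the class of implementable policies. If
there is a conflict cycle, no random rule is supported on IR and
first-choice PR allocations and makes truthful reporting stochastically
dominant.
\end{remark}

\subsection{The chain propose-and-trade algorithm}\label{sec:algorithm}

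The algorithm runs in rounds. Applicants are \emph{active} until they
depart with a final assignment. A \emph{current vacancy} is an object,
not yet finally assigned, that is either a vacancy or a position outside
$W$ whose owner departed in Step~4 below. The \emph{available} objects
are the current vacancies and the positions of active incumbents. An
active applicant's \emph{options} are her outside option and the
available objects for which she is eligible and that have not rejected
her. She \emph{points} to her favorite option.

Each round begins by forming a \emph{tentative allocation} $\alpha$.
Applicants who departed in Step~4 keep their assignments. Each current
vacancy goes to the highest-priority applicant pointing to it, if there
is one. Whenever an active incumbent outside $W$ receives an object in
this way, her position goes to the highest-priority applicant pointing to
it, and so on. Everyone else is given her outside option. Thus $\alpha$
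is a chain allocation. The round then carries out the first of the
following steps that applies, for all the applicants concerned.

\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item \textbf{Exchanges and exits.} Incumbents whose pointers form a
cycle, and applicants who point to their outside options, depart with
what they point to.
\item \textbf{Priority rejections.} An object that is open under $\alpha$
rejects each applicant other than its tentative recipient who points to
it, provided that the object is a current vacancy or the applicant is a
newcomer.
\item \textbf{Unreleasable positions.} If a newcomer points to the
position of a nonmover from whom there is no release path, that position
rejects her.
\item \textbf{Finalization.} Let $G$ be the largest set of active movers
that receives no link of $D(\alpha)$ from an active applicant outside
$G$. The members of $G$ depart with their assignments under $\alpha$.
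\end{enumerate}
The algorithm stops when nobody is active. The position of an active
incumbent never rejects another incumbent, so exchanges remain possible
until one party departs.

Under a conflict-free policy, $G$ is never empty
(Lemma~\ref{lem:progress}). Every round then removes an applicant or an
option, and the algorithm runs in polynomial time. We denote the
resulting rule by $\varphi^*$. It selects from the core
(Lemma~\ref{lem:core}) and is weakly group strategy-proof
(Lemma~\ref{lem:gsp}).

Step~3 has no counterpart under withdrawal. Consider
Example~\ref{ex:david} without $w$. Let Ann and Carol list only Bob's
position. Let Bob list $v$ and then Ann's position, and let David list
Ann's position and then $v$. The first tentative allocation gives $v$ to
Bob and Bob's position to Carol. Step~4 could finalize nothing, because
David threatens Bob. Step~3 recognizes that Ann's position cannot be
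released, and that position rejects David. He turns to $v$, which rejects
Bob. Ann and Bob exchange, Carol leaves unmatched, and David receives $v$.

\section{Optimality and uniqueness}

Under withdrawal, the implementing rule selects the core allocation that
all applicants like best. This description does not survive reuse.

\begin{example}\label{ex:core}
Let $W=\varnothing$, and let Ann and Bob be compatible. A newcomer, Carol,
outranks Ann at Bob's position and outranks Bob at the only vacancy $v$.
Nobody is eligible for anything else. The policy is conflict-free by the
argument in Example~\ref{ex:david}. Ann lists only Bob's position. Bob
lists $v$ and then Ann's position. Carol lists Bob's position and then
$v$. One core allocation gives $v$ to Bob and his position to Carol.
Another gives $v$ to Carol and lets Ann and Bob exchange. Carol obtains
Bob's position in the first and Ann obtains it in the second, so no core
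allocation is best for both. The rule $\varphi^*$ selects the first.
\end{example}

Incentives nevertheless determine the selection. A \emph{top-choice
cycle} is a cycle of two or more incumbents in which each ranks the next
one's position first. It is \emph{executed} if each receives that
position. An \emph{even hole} is a chordless cycle of even length at
least four.

\begin{theorem}[Uniqueness]\label{thm:unique}
Let the policy be conflict-free.
\begin{enumerate}[label=(\roman*)]
\item The rule $\varphi^*$ is the only SP and IR rule that satisfies
first-choice priority respect and executes every top-choice cycle. In
particular, it is the only SP core selector.
\item If the exchange graph has no even hole, $\varphi^*$ is the only SP,
IR, and first-choice PR rule.
\end{enumerate}
\end{theorem}

By part~(i), $\varphi^*$ coincides with the propose-and-trade rule of
\citet{EY} on conflict-free policies with $W=\I$. The proof is in
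Appendix~\ref{app:other}.

\section{Testing and reforming policies}

Theorem~\ref{thm:main} gives quick answers for some classes of policies.

\begin{corollary}\label{cor:policy}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If three mutually compatible incumbents are eligible for one
vacancy, no choice of priorities and withdrawn positions makes the policy
implementable.
\item Suppose that $W=\varnothing$, each incumbent has at most one
compatible partner, and her position ranks that partner first. Then the
policy is implementable, whatever the remaining eligibility and
priorities.
\end{enumerate}
\end{corollary}

For~(i), give the vacancy to the lowest-ranked of the three, say $j$. If
$j\notin W$, give her position to whichever of the other two it ranks
higher. A remaining incumbent $i$ lies on the conflict cycle
$j\to i\to j$. For~(ii), no link leads from a mover to a nonmover.

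The theorem also yields the benchmark result of
\citet[Proposition~S.3]{EY}, in which there is a vacancy, eligibility and
exchanges are unrestricted, and priorities are common. Suppose that some
applicant $c$ ranks above two incumbents $i$ and $j$, with $i$ above $j$.
Giving a vacancy to $j$ and her position to $c$ produces the conflict
cycle $j\to i\to j$. Otherwise there is at most one incumbent, or there
are two and one of them ranks first overall. In the latter case, whenever
exactly one incumbent moves, no link enters the top-ranked one. In both
cases the policy is conflict-free.

In general, a single chain allocation certifies that a policy is not
implementable. Finding one is hard.

\begin{theorem}[Complexity]\label{thm:hard}
Deciding whether a policy is implementable is coNP-complete. It remains
so with only two incumbents, both when $W=\I$ and when $W=\varnothing$.
\end{theorem}

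The proof is in Appendix~\ref{app:other}. Running $\varphi^*$ does not
require this test. If Step~4 ever finds $G$ empty, the current dependency
graph contains a conflict cycle, by the proof of
Lemma~\ref{lem:progress}.

\section{Conclusion}

Whichever positions an institution chooses to reuse, one condition
decides whether exchange rights and priorities can be protected by a
strategy-proof rule. When it holds, there is exactly one strategy-proof
way to select from the core, and the selection can be computed in
polynomial time. Reuse is neither uniformly easier nor uniformly harder
than withdrawal. It dissolves the conflict between Ann and Bob alone, but
it creates the one in Example~\ref{ex:david}.

We have not treated vacancies with several seats. Nor have we determined
whether, under reuse, every even hole gives rise to a second SP, IR, and
PR rule, as it does under withdrawal.

\appendix
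\numberwithin{lemma}{section}

\section{Necessity proofs}\label{app:necessity}

Assume throughout this appendix that the policy has a conflict cycle.

\subsection{A minimal conflict cycle}

Choose a chain allocation $\alpha$ and a conflict cycle $\Gamma$ in
$D(\alpha)$ with the fewest newcomer links and, subject to that, the
fewest priority links. A closed walk through a mover and a nonmover
contains a conflict cycle: take a link from a mover to a nonmover and a
simple return path. Hence no such walk, under any chain allocation, does
better than $\Gamma$.

Unless stated otherwise, the words mover, chain, and open refer to
$\alpha$. An object is \emph{below} an open position $x$ if it lies on the
chain of $x$'s owner. A vacancy and the open positions that have it below
them form a \emph{stack}. Each stack is linearly ordered, and ownership
links lead upward through its recipients.

A \emph{run} is a maximal sequence of consecutive nonmovers on $\Gamma$.
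It is entered by an exchange link and left by a priority link. It
consists of incumbents joined by exchange links, followed by at most one
newcomer.

Consider the exchange graph restricted to nonmovers. Exchange links run
both ways along its edges. \emph{Different runs lie in different
components of this graph.} Otherwise we could pass by exchange links from
the first member of a run $R$ to the first member of another run, and
then return along $\Gamma$. This closed walk omits the priority link
leaving $R$.

For each run that ends with a newcomer link $l_0\to b$, fix a release
path $l_0,\dots,l_p,x$. Call $x$ the \emph{terminal} and $l_p$ the
\emph{entrant} of the run. Call the first member of the run who lies on
this path, say $l_h$, its \emph{pivot}. Replace the part of the run after
the pivot by $l_{h-1},\dots,l_0,b$. This changes neither count, and now
$l_{h+1},\dots,l_p$ are not on $\Gamma$.

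Write $\Gamma=(u_0,\dots,u_n)$, where $u_n$ is a mover and $u_0$ is a
nonmover, and put $u_{n+1}=u_0$. If $u_t\to u_{t+1}$ is a priority link,
call $\alpha_{u_{t+1}}$ the \emph{target} with index $t$. The chain of
every mover $u_s$ contains a target with index less than $s$, namely that
of the last priority link before her.

\begin{lemma}\label{lem:minimal}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If the target with index $t$ lies on the chain of a mover $u_s$ with
$s>t$, then all links of $\Gamma$ from $u_{t+1}$ to $u_s$ are ownership
links.
\item No terminal lies on the chain of a mover on $\Gamma$.
\item No two runs have terminals in the same stack.
\item If $u_s$ is a pivot, no target with index less than $s$ is at or
below the terminal of her run.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Ownership links lead from $u_{t+1}$ to $u_s$. If $\Gamma$ used any
other link between them, the last such link would be a priority link.
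Substituting the ownership links would then improve on $\Gamma$.

(b) Suppose that the terminal of a run $R$ lies on the chain of a mover
$z$ on $\Gamma$. The terminal is then assigned, and the entrant outranks
its recipient. Go from the first member of $R$ to the entrant by exchange
links, then to that recipient, then up to $z$ by ownership links, and
return along $\Gamma$. This walk omits the newcomer link of $R$ and adds
none.

For the other parts we change $\alpha$. Let a run $R$ have newcomer $b$
and release path $l_0,\dots,l_p,x$. To \emph{splice} $R$, return every
mover whose chain contains $x$ to her outside option. Then give $x$ to
$l_p$, give $l_{g+1}$ to $l_g$ for $g<p$, and give $l_0$ to $b$. The
result is a chain allocation.

By~(b), the movers on $\Gamma$ keep their chains. The position of such a
mover keeps its recipient unless it is $x$, in which case any previous
recipient is replaced by one of higher priority. The other runs and the
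incumbents on their release paths remain nonmovers. Consequently every
link of $\Gamma$ that does not end in $R$ survives, except possibly
newcomer links whose terminals are in the stack of $x$.

(c) Suppose that several runs have terminals in one stack. Let $R$ be the
one with the lowest terminal, breaking ties in favor of the entrant with
the highest priority there. Among the others, let $R'$ be the last before
$R$ in cyclic order. Splice $R'$. The terminal of $R$ is now assigned, and
the entrant of $R$ outranks its recipient. Go from the first member of
$R$ to its entrant, then to that recipient, then up to the newcomer of
$R'$, and return along $\Gamma$. By the choice of $R'$, all the links of
$\Gamma$ used here survive. The walk omits the newcomer links of $R$ and
$R'$, a contradiction.

(d) Suppose that the target with index $t<s$ is at or below the terminal.
By~(b), it is strictly below. Splice the run of $u_s$. Follow $\Gamma$
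from $u_0$ to $u_{t+1}$, go up by ownership links to the newcomer of the
spliced run, and follow $\Gamma$ back to $u_0$. By~(c), the links of
$\Gamma$ used here survive. The walk omits a newcomer link, a
contradiction.
\end{proof}

\subsection{A conflict cycle defeats implementation}

\begin{lemma}\label{lem:necessity}
No rule is SP, IR, and first-choice PR.
\end{lemma}

\begin{proof}
Suppose that $\varphi$ is such a rule. We use SP in two ways. First,
whether an applicant receives her first choice does not depend on the
rest of her report. Second, if she is denied her first choice but would
receive her second by listing it alone, then she receives her second.

\medskip\noindent\emph{The profiles.}
Each mover lists her object under $\alpha$ first. Each nonmover on
$\Gamma$ lists her predecessor's position first. Each incumbent who is on
a chosen release path but not on $\Gamma$ lists only the next object on
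that path. All other applicants list nothing.

Some members of $\Gamma$, called \emph{switches}, also have a second
choice.
\begin{itemize}
\item If $u_t$ leaves by a priority link, her second choice is its target.
\item If $u_t$ is a pivot, it is the next object on her release path.
\item If $u_t$ leaves by an exchange link and is neither a pivot nor after
the pivot of her run, it is the position $u_{t+1}$.
\end{itemize}
The two choices of a switch are distinct. In particular, a nonmover can
enter her target or terminal, but she cannot enter her first choice. Both
$u_0$ and $u_n$ are switches.

For $1\le t\le n+1$, let $Q^t$ be the profile at which the switches among
$u_0,\dots,u_{t-1}$ list both choices and nobody else lists a second
choice. Let $\bar Q^t$ be the same profile except that $u_0$ lists only
her first choice. We call this pair \emph{stage} $t$.

An open object can be listed only by its recipient under $\alpha$, by a
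switch whose target it is, by an entrant whose terminal it is, or by the
first member of a run. In the last case, the applicant cannot enter the
object, so its recipient under $\alpha$ outranks her.

\medskip\noindent\emph{Two facts.}
(F1) \emph{Consider a mover's chain and any profile. Suppose that each
object on the chain is ranked first by its recipient under $\alpha$, and
that $\varphi$ gives it to nobody who outranks her. Then $\varphi$ assigns
the whole chain as $\alpha$ does.} This follows by induction upward from
the vacancy. Each object in turn is open under $\varphi$, and first-choice
priority respect applies to it.

(F2) \emph{Let $u_s$ be an incumbent in a run who does not come after a
pivot. At stages $s$ and $s+1$, she receives her predecessor's position
only if her predecessor receives hers. For $s=0$, this holds at stages $1$
and $n+1$.}

To prove (F2), let $j$ be the mover who precedes the run and $i$ the first
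member of the run. Suppose that $u_s$ receives her predecessor's position
but does not swap with her. By IR, the predecessor receives her first
choice. Repeating this step backward, $i$ receives $j$'s position and $j$
receives $\alpha_j$.

At the stated stages, no owner of a position on $j$'s chain lists a
second choice. An owner with a later index than $j$ has not yet added one.
An owner with an earlier index leaves by an ownership link, by
Lemma~\ref{lem:minimal}(a), and so has none. Each owner in turn loses her
position and must therefore receive her object under $\alpha$. Hence $j$
is a mover under $\varphi$. Her position is assigned, so it is outside $W$
and open under both allocations. Since $i$ cannot enter it, its recipient
under $\alpha$ outranks $i$. That recipient ranks it first, which violates
first-choice priority respect. This proves (F2).

\medskip\noindent\emph{Propagation.}
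Say that a switch \emph{falls back} at a profile if she lists her second
choice and does not receive her first. We show by induction that
\begin{equation}\label{eq:signal}
\text{each switch $u_t$ falls back at exactly one profile of stage $t+1$.}
\end{equation}
At stage~1, $u_n$ does not list $u_0$'s position, so (F2) denies $u_0$ her
first choice. Thus $u_0$ falls back at $Q^1$, and she keeps her position
at $\bar Q^1$.

Assume \eqref{eq:signal} for a switch $u_t$ with $t<n$, and let $u_s$ be
the next switch. Stages $t+1$ through $s$ coincide. It suffices to show
that $u_s$ receives her first choice at exactly one of these two
profiles, because by SP this remains true when she adds her second choice.

\emph{Case 1: $u_t$ leaves by a priority link with target $y$.}
Ownership links join $u_{t+1}$ to $u_s$. By Lemma~\ref{lem:minimal}(a)
and~(b), the chain of $u_s$ contains no terminal and no target with index
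less than $t$. In particular, $u_t$ holds no object on this chain under
$\alpha$.

Suppose that $u_t$ does not fall back. Then she does not receive $y$, and
(F1) gives $u_s$ her first choice.

Suppose that $u_t$ falls back. If she listed $y$ alone, $y$ would be open
under $\varphi$ by (F1). She would receive it, because she outranks
everyone else who lists it. By SP she therefore receives $y$. Then
$u_{t+1},\dots,u_s$, who each list one object, are left in turn with their
outside options.

\emph{Case 2: the second choice of $u_t$ is the position $u_{t+1}$.}
Here $s=t+1$. If $u_t$ falls back, she weakly prefers the position
$u_{t+1}$ to her assignment. First-choice exchange-pair rationality then
gives $u_{t+1}$ her first choice. If $u_t$ does not fall back, she does
not receive the position $u_{t+1}$, and (F2) denies $u_{t+1}$ her first
choice.

\emph{Case 3: $u_t$ is a pivot.}
Write $u_t=l_h$, with release path $l_0,\dots,l_p,x$. Here $u_s$ is the
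newcomer of the run.

Suppose that $u_t$ does not fall back. Then she swaps with her
predecessor, by (F2), or she is $u_0$ and keeps her position. Either way,
$u_{t+1},\dots,u_s$ are left in turn with their outside options.

Suppose that $u_t$ falls back. By Lemma~\ref{lem:minimal}(c) and~(d), no
other terminal and no listed target is at or below $x$. So (F1) makes $x$
open under $\varphi$, both at the present profile and when $u_t$ lists her
second choice alone. At the latter profile, $l_p$ receives $x$, because
she outranks everyone else who lists it. Then each of
$l_{p-1},\dots,l_h$ receives the next object on the path, which nobody
else lists. By SP, $u_t$ also receives her second choice at the present
profile. By IR, $l_{h+1},\dots,l_p$ then move along the path, so $u_t$'s
position is open under $\varphi$.

Her predecessor on $\Gamma$ does not receive this position. Otherwise
first-choice exchange-pair rationality would give $u_t$ her first choice.
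It therefore goes to $u_{t+1}$, the only other applicant who lists it.
Continuing along the run, each of $u_{t+1},\dots,u_s$ receives her first
choice. This completes the proof of \eqref{eq:signal}.

\medskip\noindent\emph{The manipulation.}
By \eqref{eq:signal}, $u_n$ falls back at exactly one of $Q^{n+1}$ and
$\bar Q^{n+1}$. By the argument of Case~2, $u_0$ receives $u_n$'s position
at exactly one of them. These profiles differ only in $u_0$'s report, and
she ranks that position first in both. This contradicts SP.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:lottery}]
If truthful reporting is stochastically dominant, the probability of
receiving one's first choice does not depend on the rest of the report.
Also, an applicant who is surely denied her first choice, and who would
surely receive her second by listing it alone, surely receives her second.
All other deductions in the preceding proof apply to each allocation in
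the support. The proof therefore goes through with ``receives'' and ``is
denied'' read as events of probability one.
\end{proof}

\section{Sufficiency proofs}\label{app:sufficiency}

Assume throughout this appendix that the policy is conflict-free. We
write $\alpha$ for the tentative allocation of the round under discussion.
Options only shrink during the algorithm, so pointers only move down the
preference lists.

\subsection{Termination and core selection}

\begin{lemma}\label{lem:progress}
Whenever Step~4 is reached, $G$ is nonempty.
\end{lemma}

\begin{proof}
Let $a$ be an active nonmover. Since Steps~1 and~2 do not apply, she
points to the position of another active incumbent $j$. If $a$ is an
incumbent and that position is open, its tentative recipient outranks her.
So she cannot enter it, and there is an exchange link $j\to a$. If $a$ is
a newcomer, then $j\notin W$. Since Step~2 does not apply, $j$ is a
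nonmover, and since Step~3 does not apply, there is a release path from
$j$. So there is a newcomer link $j\to a$.

The pointers contain no cycle. Following them from $a$ therefore leads to
an active mover, from whom $a$ can be reached by links between active
applicants. Now restrict $D(\alpha)$ to the active applicants, and take a
strongly connected component with no incoming link. By what we have just
shown, it contains a mover. Since the policy is conflict-free, it contains
only movers. It is therefore contained in $G$.
\end{proof}

Two properties of Step~4 will be used repeatedly. Suppose that $b$ departs
in Step~4 with object $y$. If $y$ is a position, its owner departs in
Step~4 no later than $b$. Moreover, every applicant who outranks $b$ at
$y$ departs no later than $b$. Both hold because no active applicant
outside $G$ has a link to $b$.

\begin{lemma}\label{lem:release}
In any round, let $\nu$ be an allocation that gives every active applicant
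one of her options. Let $k$ be an active incumbent who is a nonmover under
$\alpha$ and whose position is open under $\nu$. If there is no release
path from $k$, then some object on $k$'s chain under $\nu$ is pointed to
by an applicant who outranks its recipient under $\nu$.
\end{lemma}

\begin{proof}
Under $\nu$, each active incumbent receives a current vacancy or the
position of an active incumbent. Follow $k$'s chain under $\nu$. We obtain
active incumbents $l_0=k,\dots,l_p$ who are nonmovers under $\alpha$,
followed by an object $x=\nu_{l_p}$ that is a current vacancy or the
position of an active mover under $\alpha$. All these objects are open
under $\nu$, so none is in $W$. In particular, $x$ is open under $\alpha$.
As there is no release path, $l_p$ cannot enter $x$. Its tentative
recipient thus outranks $l_p$, and that recipient points to $x$.
\end{proof}

\begin{lemma}\label{lem:core}
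At every profile, $\varphi^*$ selects a core allocation.
\end{lemma}

\begin{proof}
Let $\mu$ be the outcome. It is an allocation whose movers are the
applicants who depart in Step~4. It is IR because everyone departs with
her favorite option.

Suppose that a cycle blocks $\mu$. Let $i$ be a member who departs first,
and let $j$ be her successor. Position $j$ is still an option for $i$ when
she departs, so her weak preference for it forces $\mu_i=j$. Then $j$
departs in the same round. Repeating the argument around the cycle shows
that no member strictly gains, a contradiction.

Let $x$ be open under $\mu$. It stays available until it is assigned in
Step~4. If it makes no rejection in Step~3, the highest-priority applicant
pointing to it can only be replaced by one of higher priority. In that
case
\begin{equation}\label{eq:top}
\text{anyone who ever points to $x$ receives it or is outranked by its
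recipient.}
\end{equation}
Suppose that some position open under $\mu$ does make a rejection in
Step~3, and choose one whose owner has the shortest chain under $\mu$.
Then \eqref{eq:top} holds for all objects on that chain. This contradicts
Lemma~\ref{lem:release}, applied with $\nu=\mu$ in the round of the
rejection. So \eqref{eq:top} holds for every open $x$.

Finally, let an eligible applicant $a$ prefer an open object $x$ to
$\mu_a$. If $x$ rejected her, \eqref{eq:top} shows that its recipient
outranks her. Otherwise $x$ was assigned in Step~4 of a round before she
departed. Then she does not outrank its recipient, so its recipient
outranks her.
\end{proof}

\subsection{Comparison with deferred acceptance}

Fix a profile $P$, and put $\tau=\varphi^*(P)$. Define a marriage market
$T$ as follows. Applicant $b$ ranks, in the order $P_b$, the objects that
she weakly prefers to $\tau_b$, omitting other incumbents' positions in
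$W$. Her ranking ends with $o_b$, and nothing else is acceptable to her.
Each object outside $W$ ranks its eligible applicants by priority. Each
position also accepts its owner and ranks her first. Let $\delta$ be the
stable matching produced by applicant-proposing DA in $T$. Every incumbent
is matched, and positions in $W$ go only to their owners, so $\delta$ is
an allocation.

\begin{lemma}\label{lem:da}
No applicant $b$ prefers $\delta_b$ to $\tau_b$.
\end{lemma}

\begin{proof}
We show by induction on the rounds of the algorithm at $P$ that $\delta$
gives each active applicant one of her options and gives no departed
applicant an available object. This suffices. When $b$ departs, $\tau_b$
is her favorite option, so $\delta_b\in\{\tau_b,o_b\}$.

In Step~1, the last observation shows that $\delta$ assigns the positions
of the departing incumbents among those incumbents and leaves the
departing newcomers unmatched. Both assertions are preserved.

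For Steps~2 and~3, suppose that an applicant $c$ points to an object
$y\notin W$ for which she is eligible. Then $y$ is acceptable to her in
$T$, and she weakly prefers it to $\delta_c$. By stability, $\delta$ does
not give $y$ to anyone she outranks. Hence Step~2 rejects nobody from her
assignment under $\delta$. Neither does Step~3, by
Lemma~\ref{lem:release}, since an object assigned to a newcomer is open.

In Step~4, we claim that $\delta=\tau$ on $G$. Otherwise choose $b\in G$
with $\delta_b\ne\tau_b$ and the shortest chain, and put $y=\tau_b$. Then
$\delta_b=o_b$. By stability, $\delta$ gives $y$ to its owner or to an
applicant who outranks $b$. Call this applicant $e$. She is active,
because $y$ is available, and she has a link to $b$. So $e\in G$ and
$\delta_e\in\{\tau_e,o_e\}$. Since $y\ne\tau_e$, she is the owner of $y$.
But then $\delta_e\ne\tau_e$ and her chain is shorter than $b$'s, a
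contradiction. Thus the objects assigned in this step go to $G$ under
$\delta$, and the positions withdrawn in this step are unassigned under
$\delta$. Both assertions are preserved.
\end{proof}

\subsection{Group strategy-proofness}

We use the following theorem of \citet{DF1981}; see also
\citet[Theorem~4.10]{RS1990}. In a marriage market, no nonempty set of
proposers can all obtain strictly better outcomes from DA by changing
their rankings, including their sets of acceptable partners.

\begin{lemma}\label{lem:singleton}
Let $\tau=\varphi^*(P)$, and let $C$ be a nonempty set of applicants. For
each $a\in C$, let $x_a\ne o_a$ be an object that she weakly prefers to
$\tau_a$. Form $P^\circ$ from $P$ by letting each $a\in C$ list only
$x_a$. Consider a round of the algorithm at $P^\circ$ at whose start every
$a\in C$ is still active and points to $x_a$.
\begin{enumerate}[label=(\alph*)]
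\item If no member of $C$ departs in this round, then at its end $\tau_b$
is still an option for every active applicant $b$.
\item If some member of $C$ departs in this round, then $\tau_a=x_a$ for
some $a\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We argue by induction on the round. Assume that at its start every
departed applicant has received her assignment under $\tau$, and that
$\tau_b$ is an option for every active $b$. This is true initially. It
implies that every active applicant weakly prefers, under $P$, the option
she points to over her assignment under $\tau$. For members of $C$, this
is the hypothesis on $x_a$. It also implies that all current vacancies
are open under $\tau$. Recall that $\tau$ is in the core at $P$.

In Step~1, IR and the absence of blocking cycles show that everyone who
departs receives her assignment under $\tau$. This proves~(b) and
preserves the induction hypothesis.

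Suppose that Step~2 rejects $b$ from $\tau_b$. This object is open under
$\tau$, since it is a current vacancy or $b$ is a newcomer. Its tentative
recipient outranks $b$ and prefers it to her own assignment under $\tau$.
That is impossible, because $\tau$ respects priorities. By
Lemma~\ref{lem:release} with $\nu=\tau$, the same contradiction arises if
Step~3 rejects $b$ from $\tau_b$.

Now consider Step~4. Put $\mu=\varphi^*(P^\circ)$, and let $H$ be the set
of applicants who depart in Step~4 in this round or earlier. Form $T'$
from the market $T$ above by replacing the ranking of each $a\in C\cap G$
with $x_a,o_a$. For every $b\in H$, the object $\mu_b$ is acceptable in
$T'$, since it is outside $W$ and at least as good as $\tau_b$.

We claim that DA in $T'$ never rejects any $b\in H$ from $\mu_b$. Make
proposals one at a time, and consider the first such rejection, in which
$y=\mu_b$ prefers an applicant $e$ to $b$. If $e$ owns $y$, then $e\in H$,
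and she prefers $\mu_e$ to $y$. If $e$ outranks $b$ at $y$, then she
departed no later than $b$. She again prefers $\mu_e$ to $y$ under
$P^\circ$, because $\mu$ respects priorities. In either case, if $e\in H$,
she was rejected by $\mu_e$ before she proposed to $y$. This contradicts
the choice of the first rejection. If $e\notin H$, she departed in Step~1
of an earlier round. Then $e\notin C$ and $\mu_e=\tau_e$, so $y$ is not
acceptable to her in $T'$. This proves the claim.

Suppose that $C\cap G\ne\varnothing$. By the claim, DA in $T'$ gives $x_a$
to every $a\in C\cap G$. By the Dubins--Freedman theorem, one of them
weakly prefers $\delta_a$ to $x_a$. By Lemma~\ref{lem:da}, she weakly
prefers $\tau_a$ to $x_a$, so $\tau_a=x_a$. This proves~(b).

Suppose that $C\cap G=\varnothing$. Then $T'=T$. Each $b\in G$ weakly
prefers $\tau_b$ to $\delta_b$ by Lemma~\ref{lem:da}, $\delta_b$ to
$\mu_b$ by the claim, and $\mu_b$ to $\tau_b$ by the induction hypothesis.
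Thus $\mu=\tau$ on $G$. The objects removed in this step are therefore
assigned to $G$ or withdrawn under $\tau$ as well. The induction
hypothesis is preserved, and~(a) follows.
\end{proof}

\begin{lemma}\label{lem:gsp}
The rule $\varphi^*$ is weakly group strategy-proof.
\end{lemma}

\begin{proof}
Suppose that the members of $C$ all strictly gain by changing their
reports, turning the profile $P$ into $P'$. Put $x_a=\varphi^*_a(P')$ for
$a\in C$. By IR at $P$, $x_a\ne o_a$. Lemma~\ref{lem:singleton} applies to
both $P$ and $P'$, with the same profile $P^\circ$.

Apply part~(a) to $P'$. It shows that, in the algorithm at $P^\circ$,
every $a\in C$ keeps pointing to $x_a$ up to the first round in which a
member of $C$ departs. Apply part~(b) to $P$ in that round. It gives
$\varphi^*_a(P)=x_a$ for some $a\in C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:progress}, \ref{lem:core}, and~\ref{lem:gsp} show that (i)
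implies (iv). By the definitions, (iv) implies (ii), and (ii) implies
(iii). Lemma~\ref{lem:necessity} shows that (iii) implies (i).
\end{proof}

\section{Uniqueness and complexity proofs}\label{app:other}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
(i) A top-choice cycle blocks any allocation that does not execute it. So
every SP core selector, including $\varphi^*$, has the stated properties.
Suppose that two rules with these properties differ. Among the profiles
where they differ, take one with the fewest listed objects in total. Call
an applicant \emph{disputed} if her two assignments differ.

A disputed applicant lists exactly one object. Otherwise, let her list
only the better of her two assignments. By SP, one rule still gives it to
her and the other still does not, contrary to minimality. She therefore
receives her first choice under one rule and her outside option under the
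other.

Suppose that some disputed applicant is a mover under one of the rules.
Choose such an applicant $a$ and rule with the shortest chain, and let $x$
be her object. The owners of the positions on her chain are not disputed,
so $x$ is open under both rules. Under the other rule, $x$ goes to an
applicant $e$ who outranks $a$. Then $e$ is disputed and ranks $x$ first.
Giving $x$ to $a$ thus violates first-choice priority respect.

Hence a disputed applicant lies on an exchange cycle under one rule and
keeps her position under the other. Her predecessor on the cycle is then
disputed as well, and also keeps her position under the other rule.
Continuing backward, we obtain a top-choice cycle that the other rule does
not execute, a contradiction.

(ii) We use \citet[Corollary~2(ii)]{EY}: in a market without vacancies
whose exchange graph has no even hole, top trading cycles is the only SP
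and IR rule satisfying first-choice exchange-pair rationality.

Let $\varphi$ be SP, IR, and first-choice PR. By~(i), it suffices to show
that it executes every top-choice cycle $K$. Suppose that it does not at
some profile. Let a member who is denied her first choice list that
position alone. By SP and IR she keeps her own position, so her
predecessor is denied her first choice. Repeat around $K$, always placing
the objects outside $K$ at the bottom in a fixed order. At the resulting
profile, $K$ is still not executed.

Now fix the reports of all other applicants, and let the members of $K$
vary their rankings of the positions in $K$. By IR they always permute
those positions. So $\varphi$ induces an SP, IR, and first-choice
exchange-pair rational rule on the subgraph induced by $K$. This subgraph
has no even hole, so the induced rule is top trading cycles. That rule
executes $K$, a contradiction.
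\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Given a chain allocation, graph searches construct its dependency graph
and detect a conflict cycle in polynomial time. By
Theorem~\ref{thm:main}, the problem is in coNP.

For hardness, take a 3-SAT formula with $n$ variables and $m$ clauses.
Create applicants $z_0,\dots,z_{n+m}$. The two ends $i=z_0$ and
$j=z_{n+m}$ are compatible incumbents, and all other applicants are
newcomers. A \emph{connector} from $a$ to $b$ is a vacancy at which $a$
outranks $b$.

For each occurrence of a literal in clause $r$, create an \emph{occurrence
vacancy} that is a connector from $z_{n+r-1}$ to $z_{n+r}$. For each
variable $t$ and each truth value, create a \emph{route} from $z_{t-1}$ to
$z_t$ through new newcomers, with a connector from each member to the
next. The first and last connectors of the route are new vacancies. The
others are the occurrence vacancies of the literal that this truth value
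makes false, each used once. An occurrence vacancy thus has four eligible
applicants. Let its two clause applicants outrank its two route
applicants. If $W=\varnothing$, add a newcomer $c$ who is eligible only
for $j$'s position and outranks $i$ there. There is no other eligibility.

Call a sequence of distinct applicants $i=b_0,\dots,b_s=j$ a
\emph{descent} if there are distinct vacancies $y_1,\dots,y_s$ with
$b_{t-1}\succ_{y_t}b_t$ for all $t$. Given a descent, assign $y_t$ to
$b_t$ for each $t$, and assign $j$'s position to $c$ if she is present.
The descent and the exchange link $j\to i$ form a conflict cycle.

Conversely, on a conflict cycle exactly one of $i$ and $j$ is a mover. If
it were $i$, she would hold a vacancy at which she has top priority, and
no link would enter her. So $j$ is the mover, and the cycle contains a
path from $i$ to $j$. There is no newcomer link, since no newcomer is
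eligible for $i$'s position, and no link leaves $c$. The path therefore
consists of priority links at vacancies, and it is a descent.

It remains to relate descents to the formula. Call $z_0,\dots,z_{n-1}$ and
the interior members of the routes \emph{early}. An early applicant
outranks only her immediate successors on routes. A descent therefore
begins by following one route for each variable until it reaches $z_n$.
Afterward it cannot visit an early applicant, since it would have to pass
through $z_n$ again. It must then cross each clause by an occurrence
vacancy that the chosen routes have not used. Such a vacancy exists
exactly when the chosen truth values satisfy the clause. Thus a descent
exists if and only if the formula is satisfiable, and the policy is
implementable if and only if the formula is unsatisfiable.
\end{proof}

\end{document}
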